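\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bal}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\mt}{\widetilde{m}}
\newcommand{\mhat}{\widehat{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[The infimum in the extremal norms]{The infimum in the norms extremal with respect to the Mahler measure}
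\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fili and Miner defined norms $\mt_p$, $1\le p\le\infty$, on the algebraic numbers modulo torsion by an infimum over factorizations. For $p=1$ they showed that the infimum is attained in the completion of a space of $S$-units, and they left open whether it is attained by algebraic numbers. We show that in general it is not, and we determine all the fields on which it is. The infimum is attained by algebraic numbers at every element of a number field $k\ne\bQ$ if and only if $p=1$ and $k$ is totally real and linearly disjoint from every number field of smaller degree. We also prove a finite dimensional formula for $\mt_p$ for every $p$, and show that attainment in a completed $S$-unit space holds exactly for $p=1,2,\infty$. For $p=1$ the norm is the logarithm of a computable algebraic number, and attainment at a given point is decidable.
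\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
For a number field $F$, write $d_F=[F:\bQ]$ and let $M_F$ be its set of places. For $v\in M_F$ let $\|\cdot\|_v$ be the absolute value in $v$ which restricts to one of the standard absolute values of $\bQ$. The $L^p$ Weil height of $\alpha\in F^\times$ is
\[
 h_p(\alpha)=\bigg(\sum_{v\in M_F}\frac{[F_v:\bQ_v]}{d_F}\,\big|\log\|\alpha\|_v\big|^p\bigg)^{1/p},
\]
with the usual maximum when $p=\infty$. Following Allcock and Vaaler \cite{AV}, we regard $h_p$ as a norm on the $\bQ$-vector space $\cG=\Qbar^\times/\Tor(\Qbar^\times)$. The class of $\alpha$ in $\cG$ is denoted by $\bal$.

The logarithmic Mahler measure $m(\alpha)=\frac12(\deg\alpha)\,h_1(\alpha)$, which is the subject of Lehmer's problem, does not satisfy the triangle inequality. Dubickas and Smyth \cite{DS} therefore introduced the metric Mahler measure
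\[
 \mhat(\alpha)=\inf_{\alpha=\alpha_1\cdots\alpha_n}\sum_{i=1}^n m(\alpha_i).
\]
They conjectured that this infimum is attained for every $\alpha\in\Qbar^\times$, and Samuels \cite[Theorem 1.1]{S} proved it.

Fili and Miner \cite{FM} adapted the construction to the vector space structure of $\cG$. Let $m_p(\bal)$ be the least value of $(\deg\alpha)\,h_p(\alpha)$ on the representatives of $\bal$. The largest seminorm on $\cG$ below $m_p$ is their \emph{extremal norm}
\begin{equation}\label{eqn:def}
 \mt_p(\bal)=\inf_{\bal=\bal_1^{r_1}\cdots\bal_n^{r_n}}\sum_{i=1}^n|r_i|\,m_p(\bal_i)\qquad(\bal_i\in\cG,\ r_i\in\bQ).
\end{equation}
We say that $\mt_p(\bal)$ is \emph{attained in $\cG$} if this infimum is a minimum.

Throughout, $S$ is a finite set of places of $\bQ$ containing $\infty$. Let $V_F$ and $V_{F,S}$ be the subspaces of $\cG$ spanned by $F^\times$ and by the $S$-units of $F$. The completion $\overline{V_{F,S}}$ is a finite dimensional real vector space. The main theorem of \cite{FM} asserts that if $K$ is Galois and $\bal\in V_K$, then for some $S$
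\begin{equation}\label{eqn:FM}
 \mt_1(\bal)=\sum_{F\subseteq K}d_F\,h_1(\bal_F),\qquad \bal=\prod_{F\subseteq K}\bal_F,\qquad \bal_F\in\overline{V_{F,S}}.
\end{equation}
(It adds that each $\bal_F$ can be chosen to realize its quotient norm modulo every subfield. We do not impose that normalization here.) Fili and Miner leave open whether the factors can be taken in $\cG$, as they can in Samuels' theorem. For $p>1$ they obtain attainment for surds, that is, on $V_\bQ$. Related approximation problems for the Weil height were studied by de la Maza and Friedman \cite{MF}, who computed the height modulo the $S$-units of a subfield, and later by Grizzard and Vaaler \cite{GV}, who proved that certain sums of the spaces $V_F$ are closed in $\cG$. We know of no later work on attainment in \eqref{eqn:def}.

\subsection{Main results}
Call a number field $k$ \emph{isolated} if it is linearly disjoint over $\bQ$ from every number field of smaller degree. Fields of prime degree are isolated. So are fields of degree $d$ whose Galois closure has group $S_d$, since an intransitive subgroup of $S_d$ has index at least $d$. An isolated field $k$ has no subfields other than $\bQ$ and $k$. Our main result settles the attainment problem for every number field and every exponent.

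\begin{thm}\label{thm:main}
Let $k$ be a number field and $1\le p\le\infty$. Then $\mt_p(\bal)$ is attained in $\cG$ for every $\bal\in V_k$ if and only if either $k=\bQ$, or $p=1$ and $k$ is totally real and isolated.
\end{thm}

Thus the completion can be removed from \eqref{eqn:FM} for all $\bal\in V_K$ precisely when the Galois field $K$ is $\bQ$ or a real cyclic field of prime degree. For a concrete failure, we will see that
\begin{equation}\label{eqn:260}
 \mt_1\left(\frac{4+2i}{3+2i}\right)=\log 260
\end{equation}
is not attained in $\cG$. Attainment also fails for some units (Example \ref{ex:unit}).

Formula \eqref{eqn:FM} does extend to every $p$, once each space is enlarged by one dimension. Let $E_{F,S}$ be the space of real functions on $M_F$ supported on the places over $S$, with the $L^p$ norm given by the weights $[F_v:\bQ_v]/d_F$. We identify $\bal$ with the function $v\mapsto\log\|\alpha\|_v$, so that products become sums and $h_p(\bal)=\|\bal\|_p$. Then $\overline{V_{F,S}}$ is the hyperplane in $E_{F,S}$ defined by the product formula. For a number field $k$ with Galois closure $K$, let $\cF(k)$ consist of $\bQ$, $k$, and those subfields of $K$ which have degree less than $d_k$ and are not linearly disjoint from $k$.

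\begin{thm}\label{thm:finite}
Let $k$ be any number field, $\bal\in V_{k,S}$ and $1\le p\le\infty$. Put $W_F=\overline{V_{F,S}}$ if $p=1$, and $W_F=E_{F,S}$ if $p>1$. Then $W_F$ lies in the $h_p$-closure of $V_F$, and
\[
 \mt_p(\bal)=\min\bigg\{\sum_{F\in\cF(k)}d_F\|f_F\|_p\ :\ \bal=\sum_{F\in\cF(k)}f_F,\ f_F\in W_F\bigg\}.
\]
\end{thm}

The extra dimension can be dispensed with for exactly three exponents.

\begin{thm}\label{thm:three}
Let $k\ne\bQ$ be a number field.
\begin{enumerate}
\item Let $p\in\{1,2,\infty\}$ and $\bal\in V_{k,S}$. Then there are $f_F\in\overline{V_{F,S'}}$, for $F\in\cF(k)$, with $\bal=\sum f_F$ and $\mt_p(\bal)=\sum d_F\|f_F\|_p$. Here $S'=S$ if $p=1$ or $2$, and $S'$ is any finite set containing $S$ with $\#S'\ge2\#S$ if $p=\infty$.
\item Let $p\notin\{1,2,\infty\}$. Then some $\bal\in V_k$ has no such expression, for any finite set $S'$ and any finite family of number fields.
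\end{enumerate}
\end{thm}

For $p=1$ we can also treat an individual $\bal$. If $w$ is an archimedean place of a Galois field $K$, let $c_w\in\Gal(K/\bQ)$ be the complex conjugation at $w$, which is the identity when $w$ is real.

\begin{thm}\label{thm:criterion}
Let $K\subset\mathbb{C}$ be a Galois number field and $\bal\in V_{K,S}$. The following are equivalent.
\begin{enumerate}
\item $\mt_1(\bal)$ is attained in $\cG$.
\item There is a factorization \eqref{eqn:FM} in which $c_w\bal_F=\bal_F^{-1}$ whenever $w$ is an archimedean place of $K$ with $\|\bal_F\|_w=1$.
\item There is a factorization \eqref{eqn:FM} with $\bal_F\in V_{F,S}$ for all $F$.
\end{enumerate}
There is an algorithm which decides whether these conditions hold. Whether or not they do, $\mt_1(\bal)=\frac1n\log\gamma$ for a computable positive integer $n$ and a computable positive $S$-unit $\gamma\in K$.
\end{thm}

\subsection{Application to the metric Mahler measure}
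Attainment in $\cG$ can be read off from the values of $\mhat$ on powers.

\begin{cor}\label{cor:metric}
For $\alpha\in\Qbar^\times$ the sequence $2\mhat(\alpha^n)-n\,\mt_1(\bal)$, $n\ge1$, is nonnegative and bounded. It has a zero term if and only if $\mt_1(\bal)$ is attained in $\cG$. Hence the sequence $\mhat(\alpha^n)/n$ reaches its limit for every $\alpha\in k^\times$ if and only if $k$ is totally real and isolated.
\end{cor}

Section \ref{sect:prelim} restates \eqref{eqn:def} as a problem about functions on places. Section \ref{sect:norms} proves the positive results and evaluates $\mt_1$ on isolated fields. Section \ref{sect:p} proves the negative results for $p>1$. Section \ref{sect:one} describes the polytope dual to $\mt_1$ and uses it to prove Theorem \ref{thm:criterion} and finally Theorem \ref{thm:main}.

\section{Preliminary Lemmas}\label{sect:prelim}
\subsection{Functions on places and projections}
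Let $E_F$ be the space of finitely supported real functions on $M_F$. For $F\subseteq L$ we embed $E_F$ in $E_L$ by pulling back along $M_L\to M_F$, and we let $E$ be the union of all the $E_F$. The integral
\[
 \int f=\sum_{v\in M_F}\frac{[F_v:\bQ_v]}{d_F}f(v)\qquad(f\in E_F)
\]
and the norms $\|\cdot\|_p$ are well defined on $E$. We write $1_v$ and $1_S$ for the indicator functions in $E_\bQ$ of a place and of a finite set of places.

The group $\Gamma=\Gal(\Qbar/\bQ)$ acts on $E$ by $(\sigma f)(w)=f(\sigma^{-1}w)$. The action preserves the integral and the norms, and $E_F$ is the subspace fixed by $\Gamma_F=\Gal(\Qbar/F)$. As in the introduction we regard $\cG$ as a $\bQ$-subspace of $E$, and from now on we write it additively. This inclusion respects the Galois action. A class fixed by $\Gamma_F$ has a nonzero multiple represented by a norm to $F$, so $\cG\cap E_F=V_F$. Dirichlet's $S$-unit theorem gives
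\begin{equation}\label{eqn:dirichlet}
 V_{F,S}\otimes_\bQ\bR=\overline{V_{F,S}}=E^0_{F,S}:=\Big\{f\in E_{F,S}:\int f=0\Big\}.
\end{equation}
At a place over a prime $\ell$, every element of $\cG$ takes a value in $\bQ\log\ell$.

As in \cite{FM}, let $P_Ff$ be the average of the finite orbit $\Gamma_Ff$. Then $P_F$ is a linear projection of $E$ onto $E_F$, and it maps $\cG$ onto $V_F$. It preserves the integral and the property of being supported over $S$, and it does not increase any of the norms. Moreover $\sigma P_F=P_{\sigma F}\,\sigma$, $P_\bQ P_F=P_\bQ$, and
\begin{equation}\label{eqn:adjoint}
 \int fy=\int f\,P_Fy\qquad(f\in E_F,\ y\in E).
\end{equation}

\begin{lemma}\label{lemma:proj}
Let $F,k,K$ be number fields, with $K$ Galois over $\bQ$.
\begin{enumerate}
\item $P_KE_F\subseteq E_{F\cap K}$.
\item If $F$ and $k$ are linearly disjoint, then $P_kf=P_\bQ f$ for $f\in E_F$.
\item If $f\in V_K$ vanishes at an archimedean place $w$ of $K$, then $c_wf=-f$. In particular $P_\bQ f=0$, and $f=0$ if $w$ is real.
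\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $P_K$ commutes with $\Gamma$, its values on $E_F$ are fixed by both $\Gamma_F$ and $\Gamma_K$.

(2) Linear disjointness means that $\Gamma_k\Gamma_F=\Gamma$, so $\Gamma_kf=\Gamma f$.

(3) After scaling, $f$ is the class of some $\beta\in K^\times$. An embedding which induces $w$ sends $\beta\cdot c_w\beta$ to $\|\beta\|_w^2=1$, so $\beta\cdot c_w\beta=1$.
\end{proof}

\subsection{Decompositions}
Fix $1\le p\le\infty$.

\begin{defn}
A \emph{decomposition} of $f\in E$ is a family of functions $f_F\in E_F$, indexed by number fields and almost all zero, with $\sum f_F=f$. Its \emph{cost} is $\sum d_F\|f_F\|_p$. It is \emph{balanced} if $\int f_F=0$ for all $F$, and \emph{algebraic} if $f_F\in V_F$ for all $F$. It is a \emph{$(K,S)$-decomposition} if only subfields of $K$ occur and $f_F\in E_{F,S}$ for all $F$. A decomposition of $\bal\in\cG$ is \emph{optimal} if it is balanced and has cost $\mt_p(\bal)$.
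\end{defn}

Algebraic decompositions are balanced, by the product formula. The next lemma is essentially contained in \cite{FM}.

\begin{lemma}\label{lemma:decomp}
For $\bal\in\cG$, the infimum of the cost over algebraic decompositions and the infimum over balanced decompositions both equal $\mt_p(\bal)$. Further, $\mt_p(\bal)$ is attained in $\cG$ if and only if $\bal$ has an optimal algebraic decomposition.
\end{lemma}
\begin{proof}
Suppose that $\bal=\sum r_i\bal_i$, and let $F_i$ be generated by a representative of $\bal_i$ of least degree. Then $r_i\bal_i\in V_{F_i}$ and $d_{F_i}\|r_i\bal_i\|_p=|r_i|m_p(\bal_i)$. Collecting the terms with the same field gives an algebraic decomposition of cost at most $\sum|r_i|m_p(\bal_i)$. Conversely, if $f_F\in V_F$, then $nf_F$ has a representative in $F^\times$ for some $n\ge1$, and $\frac1n m_p(nf_F)\le d_F\|f_F\|_p$. This proves both claims about algebraic decompositions.

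Now let $(f_F)$ be balanced. Choose a number field $L$ containing every field which occurs, and a set $S$ over which every term is supported. By \eqref{eqn:dirichlet} we can approximate each $f_F$ with $F\subsetneq L$ by an element of $V_{F,S}$, and then adjust $f_L$ to keep the sum equal to $\bal$. The result is algebraic, and its cost is as close as we wish to the original cost.
\end{proof}

Let $K$ be Galois. For $f\in E_{K,S}$ let $N_p(f)$ be the least cost of a $(K,S)$-decomposition of $f$. For $f\in E^0_{K,S}$ let $N^0_p(f)$ be the least cost of a balanced one. These minima exist by compactness, and $N_p$ and $N^0_p$ are $\Gamma$-invariant norms on finite dimensional spaces.

\section{The extremal norms}\label{sect:norms}
\subsection{Reduction to finite dimensions}
The descent to $K$ in the next proof comes from \cite{S} and \cite{FM}. The map $R$ is a simpler, real-linear substitute for the $S$-unit projection of \cite{FM}. The fact that the product formula is lost on completing in $L^p$ for $1<p<\infty$ goes back to \cite{AV}.

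\begin{prop}\label{prop:reduction}
Let $K$ be Galois and $\bal\in V_{K,S}$. Then $\mt_1(\bal)=N_1^0(\bal)$, and $\mt_p(\bal)=N_p(\bal)$ for $p>1$. Only subfields of $K$ occur in an optimal decomposition of $\bal$. If $1<p<\infty$, every optimal decomposition is a $(K,S)$-decomposition.
\end{prop}
\begin{proof}
Let $(f_F)$ be a balanced decomposition of $\bal$. Replace $f_F$ by $P_Kf_F$, assign this term to the field $F\cap K$, and collect terms. By Lemma \ref{lemma:proj}(1) we obtain a balanced decomposition of $\bal$. Its cost is no larger, and is strictly smaller if $f_F\ne0$ for some $F\not\subseteq K$. So we need only consider subfields of $K$.

For $p=1$ define
\begin{equation}\label{eqn:R}
 Rf=1_Sf+\Big(\int(f-1_Sf)\Big)1_\infty .
\end{equation}
This linear map sends $E_F$ into $E_{F,S}$, fixes $\bal$, commutes with $\Gamma$, preserves the integral, and satisfies $\|Rf\|_1\le\|f\|_1$. Applying it to every term and using Lemma \ref{lemma:decomp}, we get $\mt_1(\bal)=N_1^0(\bal)$.

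For $p>1$ replace $f_F$ by $1_Sf_F$ instead. This shows that $N_p(\bal)\le\mt_p(\bal)$. In the other direction, let $(f_F)$ be any decomposition of $\bal$. Let $U$ be a finite nonempty set of places of $\bQ$, and put
\begin{equation}\label{eqn:spread}
 f_F'=f_F-\Big(\int f_F\Big)\frac{1_U}{\#U}.
\end{equation}
Since $\sum_F\int f_F=\int\bal=0$, this is a balanced decomposition of $\bal$. The norm of $1_U/\#U$ is $(\#U)^{1/p-1}$, which tends to $0$ as $U$ grows. Hence $\mt_p(\bal)\le N_p(\bal)$. Finally, if $p<\infty$, multiplication by $1_S$ strictly lowers the norm of any function not supported over $S$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
That $W_F$ lies in the closure of $V_F$ follows from \eqref{eqn:dirichlet}, together with \eqref{eqn:spread} when $p>1$. Let $K$ be the Galois closure of $k$. Proposition \ref{prop:reduction} gives the required formula with $\cF(k)$ replaced by the set of all subfields of $K$. Let $(f_F)$ be a minimizer there. For $\sigma\in\Gal(K/k)$ the family $(\sigma f_{\sigma^{-1}F})_F$ is another. The cost is convex, so after averaging we may assume that $\sigma f_F=f_{\sigma F}$ for all such $\sigma$.

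Let $g_1$ be the sum of the $f_F$ with $d_F\ge d_k$. Let $g_2$ be the sum of the $f_F$ with $d_F<d_k$ and $F$ linearly disjoint from $k$. Both families of fields are stable under $\Gal(K/k)$, so $g_1,g_2\in W_k$. By Lemma \ref{lemma:proj}(2), $g_2=P_kg_2=P_\bQ g_2\in W_\bQ$. Assigning $g_1$ to $k$ and $g_2$ to $\bQ$ does not increase the cost, and leaves only fields in $\cF(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}(1)]
For $p=1$ this is Theorem \ref{thm:finite}. Otherwise apply \eqref{eqn:spread} to a minimizer from that theorem. If $p=2$, take $U=S$. Then $f_F'$ is an orthogonal projection of $f_F$, so $\|f'_F\|_2\le\|f_F\|_2$. If $p=\infty$, take $U=S'\setminus S$. Then $|\int f_F|\le\#S\,\|f_F\|_\infty\le\#U\,\|f_F\|_\infty$, so $\|f_F'\|_\infty=\|f_F\|_\infty$. In both cases $(f'_F)$ is optimal.
\end{proof}

\subsection{Explicit values}
Let $k$ be isolated of degree $d\ge2$, so that $\cF(k)=\{\bQ,k\}$, and let $\bal\in V_{k,S}$. For $v\in S$ list the values $\bal(w)$ at the places $w\mid v$ of $k$, each repeated $[k_w:\bQ_v]$ times. Adjoin the number $0$, and sort the resulting list as
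\[
 b_{v,0}\le b_{v,1}\le\cdots\le b_{v,d}.
\]
Put $s_i=\sum_{v\in S}b_{v,i}$. The formula below adapts that of de la Maza and Friedman \cite{MF} for the quotient norm.

\begin{prop}\label{prop:isolated}
In this notation, $\mt_1(\bal)=\sum_{i=0}^d|s_i|$. If $k$ is also totally real, then $\mt_1(\bal)$ is attained in $\cG$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:finite}, $\mt_1(\bal)$ is the minimum over $x=(x_v)\in E^0_{\bQ,S}$ of
\begin{equation}\label{eqn:sorted}
 \|x\|_1+d\,\|\bal-x\|_1=\sum_{i=0}^d\sum_{v\in S}|b_{v,i}-x_v|\ \ge\ \sum_{i=0}^d|s_i|.
\end{equation}
As $s_0\le0\le s_d$, there is $j<d$ with $s_j\le0\le s_{j+1}$. Equality holds in \eqref{eqn:sorted} provided that
\begin{equation}\label{eqn:box}
 b_{v,j}\le x_v\le b_{v,j+1}\qquad(v\in S),
\end{equation}
and this condition is also necessary when $s_j<0<s_{j+1}$. For $0\le t\le1$ define $x(t)\in E^0_{\bQ,S}$ by $x(t)_\ell=(1-t)b_{\ell,j}+tb_{\ell,j+1}$ at the primes $\ell\in S$. Choose $t_0\in[0,1]$ with $(1-t_0)s_j+t_0s_{j+1}=0$. Then $x(t_0)_\infty=(1-t_0)b_{\infty,j}+t_0b_{\infty,j+1}$, so $x(t_0)$ satisfies \eqref{eqn:box}. This proves the formula.

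Now let $k$ be totally real. If $\bal\in V_\bQ$, then $x=\bal$ is a minimizer. Otherwise scale $\bal$ so that it has a representative $\alpha\in k^\times$. Then $\alpha^2\notin\bQ$, so $\alpha^2$ generates $k$. Thus the conjugates of $\alpha$ have distinct absolute values, none equal to $1$, and therefore $b_{\infty,j}<b_{\infty,j+1}$.

For rational $t$ we have $x(t)_\ell\in\bQ\log\ell$ at every prime $\ell$, so $x(t)\in V_\bQ$. If $t_0\in\{0,1\}$ we are done. If not, $x(t_0)_\infty$ lies strictly between $b_{\infty,j}$ and $b_{\infty,j+1}$, so $x(t)$ satisfies \eqref{eqn:box} for every rational $t$ near $t_0$.
\end{proof}

\begin{example}
Let $\alpha=(4+2i)/(3+2i)$ and $\theta=\frac12\log\frac{20}{13}$. For any $S\supseteq\{\infty,2,5,13\}$, the nonzero lists $(b_{v,i})$ are
\[
 (0,\theta,\theta),\qquad(-\log2,-\log2,0),\qquad(-\log5,0,0),\qquad(0,0,\log13),
\]
at $v=\infty,2,5,13$ respectively. Hence $s_0=-\log10$, $s_1=\frac12\log\frac5{13}$ and $s_2=\frac12\log260$, which gives \eqref{eqn:260}. By Proposition \ref{prop:reduction}, an optimal decomposition involves only $\bQ$ and $\bQ(i)$. Since $s_1<0<s_2$, condition \eqref{eqn:box} forces its term $x=f_\bQ$ to satisfy $x_\infty=\theta$ and $x_5=0$. But the only element of $V_\bQ$ with $x_\infty=\theta$ is the class of $\sqrt{20/13}$, for which $x_5\ne0$. So $\mt_1(\bal)$ is not attained in $\cG$.
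\end{example}

\section{The infimum in the $\mt_p$ norm for $p>1$}\label{sect:p}
In this section $k\ne\bQ$ is a number field, $K$ is its Galois closure, and $F$ runs over the subfields of $K$.

\subsection{Duality and proof of Theorem \ref{thm:three}}
For $1<p<\infty$ let $q$ be the conjugate exponent, and put $J(t)=|t|^{q-1}\operatorname{sgn}t$.

\begin{lemma}\label{lemma:holder}
Let $1<p<\infty$, and let $y\in E_K$ satisfy $\|P_Fy\|_q\le d_F$ for all $F$. Then any decomposition $(f_F)_{F\subseteq K}$ of $f$ has cost at least $\int fy$. Equality holds if and only if $f_F=\lambda_FJ(P_Fy)$ for all $F$, where $\lambda_F\ge0$, and $\lambda_F=0$ unless $\|P_Fy\|_q=d_F$.
\end{lemma}
\begin{proof}
By \eqref{eqn:adjoint} and H\"older's inequality, $\int f_Fy\le\|f_F\|_p\|P_Fy\|_q\le d_F\|f_F\|_p$. Sum over $F$ and use the condition for equality in H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}(2)]
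Here $1<q<\infty$ and $q\ne2$. We will construct $y$ for which none of the functions $J(P_Fy)$ satisfies the product formula.

Let $\ell$ be a prime which splits completely in $K$, let $\ell'$ be another prime, and put $S=\{\infty,\ell,\ell'\}$. Choose a nonzero $u\in E_k$, supported over $\ell$, with $\int u=0$. Write $u_F=P_Fu$, so that $u_\bQ=0$ and $u_k=u$. For $s>0$ put
\[
 D_F(s)=\int J(u_F+s1_\ell)-s^{q-1}.
\]
If $u_F=0$, this vanishes identically. If $u_F\ne0$ and $s$ is small, then $|u_F+s|>s$ wherever $u_F\ne0$, so
\[
 D_F'(s)=(q-1)\int_{u_F\ne0}\big(|u_F+s|^{q-2}-s^{q-2}\big)
\]
has the sign of $q-2$. Hence $D_F(s)\ne0$ for all sufficiently small $s>0$. For small $s$ define $t=t(s)>0$ by
\[
 t^{-q}=\max_{F\ne\bQ}\frac{\|u_F+s1_\ell\|_q^q-s^q}{d_F^q-1}.
\]
The right side has a positive limit as $s\to0$. Fix $s$ so small that $(ts)^q<\frac12$ and that $D_F(s)\ne0$ whenever $u_F\ne0$. Let $L$ be a field at which the maximum occurs. Then $u_L\ne0$.

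For real $a,b$ with $|a|^q+|b|^q=1-(ts)^q$, put
\[
 y=t(u+s1_\ell)+a1_\infty+b1_{\ell'}\in E_{k,S}.
\]
Then $\|P_Fy\|_q^q=1+t^q(\|u_F+s1_\ell\|_q^q-s^q)\le d_F^q$, with equality for $F=\bQ$ and $F=L$. Also
\[
 I_F:=\int J(P_Fy)=\eta+t^{q-1}D_F(s),\qquad\text{where}\quad\eta=J(ts)+J(a)+J(b).
\]
The pair $(a,b)$ runs over a connected curve. Since $(ts)^q<\frac12$, the number $\eta$ has opposite signs at the two points of this curve with $b=0$. Thus $\eta$ takes all values near $0$. Choose $\eta\ne0$ small and of sign opposite to $D_L(s)$. Then $I_F\ne0$ for every $F$, and $I_\bQ I_L<0$.

Now put
\[
 f=|I_L|\,J(P_\bQ y)+\frac{|I_\bQ|}{[K:k]}\sum_{\sigma\in\Gal(K/k)}J(P_{\sigma L}y).
\]
In this sum $P_{\sigma L}y=\sigma P_Ly$. It follows that $f\in E_{k,S}$ and $\int f=|I_L|I_\bQ+|I_\bQ|I_L=0$. Lemma \ref{lemma:holder} shows that $N_p(f)=\int fy>0$, and that every $(K,S)$-decomposition of $f$ with this cost has terms $\lambda_FJ(P_Fy)$. As no $I_F$ vanishes, no such decomposition is balanced. So $N_p^0(f)>N_p(f)$.

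Both norms are continuous and $V_{k,S}$ is dense in $E^0_{k,S}$, so $N_p^0(\bal)>N_p(\bal)$ for some $\bal\in V_{k,S}$. By Proposition \ref{prop:reduction}, this $\bal$ has no optimal decomposition.
\end{proof}

\subsection{The exponents $2$ and $\infty$}
For these exponents optimal decompositions exist. What prevents them from being algebraic is the linear independence over $\bQ$ of the logarithms of the primes.

\begin{prop}\label{prop:two}
Let $\bbeta\in V_k$ be nonzero with $P_\bQ\bbeta=0$. For all but finitely many primes $\ell$, the value of $\mt_2$ at the class of $\ell\beta$ is not attained in $\cG$.
\end{prop}
\begin{proof}
Choose $S$ with $\bbeta\in V_{k,S}$. Put $Z=E_{K,S}\cap\ker P_\bQ$ and $e_F=(d_F^2-1)^{1/2}$, and consider the norm
\[
 N'(g)=\min\Big\{\sum_{F\ne\bQ}e_F\|g_F\|_2\ :\ g=\sum_{F\ne\bQ}g_F,\ g_F\in Z\cap E_F\Big\}
\]
on $Z$. By the Hahn--Banach theorem there is $y_1\in Z$ with $\int gy_1\le N'(g)$ for all $g\in Z$, with equality at $g=\bbeta$. Taking $g=P_Fy_1$ shows that $\|P_Fy_1\|_2\le e_F$. Equality in the Cauchy--Schwarz inequality, applied to a minimizer for $N'(\bbeta)$, then gives
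\[
 \bbeta=\sum_{F\ne\bQ}\lambda_FP_Fy_1,
\]
where $\lambda_F\ge0$, and $\lambda_F=0$ unless $\|P_Fy_1\|_2=e_F$. None of this depends on $\ell$.

Let $y_0=(1_\infty-1_\ell)/\sqrt2$ and $y=y_0+y_1$. Since $y_0$ is orthogonal to $Z$, we have $\|P_Fy\|_2^2=1+\|P_Fy_1\|_2^2\le d_F^2$. For large $\ell$ the number $\lambda_\bQ=\sqrt2\log\ell-\sum_{F\ne\bQ}\lambda_F$ is positive, and the class of $\ell\beta$ is $\bal=\sum_F\lambda_FP_Fy$. By Lemma \ref{lemma:holder} and Proposition \ref{prop:reduction}, $\mt_2(\bal)=\int\bal y$, and every optimal decomposition of $\bal$ has the form $f_F=\mu_F(y_0+P_Fy_1)$.

Suppose that such a decomposition is algebraic. As $\bbeta\ne0$, there is a field $F$ with $\mu_FP_Fy_1\ne0$. From $P_\bQ f_F=\mu_Fy_0\in V_\bQ$ we see that $\mu_F$ is a nonzero rational multiple of $\sqrt2\log\ell$. Also $f_F-P_\bQ f_F=\mu_FP_Fy_1\in V_{K,S}$. Therefore $\sqrt2\log\ell$ lies in
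\[
 \Lambda_F=\{\mu\in\bR:\mu P_Fy_1\in V_{K,S}\}.
\]
When $P_Fy_1\ne0$, this is a finite dimensional $\bQ$-vector space independent of $\ell$. It can contain $\sqrt2\log\ell$ for only finitely many primes $\ell$, and there are only finitely many $F$.
\end{proof}

\begin{prop}\label{prop:infty}
There is $\bal\in V_k$ for which $\mt_\infty(\bal)$ is not attained in $\cG$.
\end{prop}
\begin{proof}
Choose $S$ and $\bbeta\in V_{k,S}\setminus V_\bQ$. Let $\kappa$ be the minimum of $\sum(d_F-1)\|g_F\|_\infty$ over the $(K,S)$-decompositions of $\bbeta$, and let $(g_F)$ realize it. The minimum exists because $g_\bQ$ is determined by the other terms, and $\kappa>0$ because $\bbeta\notin E_\bQ$. Choose an odd prime $\ell\notin S$ with $\kappa\notin\bQ\log\ell$. Let $\brho$ be the class of $(2/\ell)^n$, and put $\bal=\brho+\bbeta$.

With $\tau=\sum_{F\ne\bQ}\|g_F\|_\infty$, the functions
\[
 \brho+g_\bQ-\tau1_\ell\in E_\bQ,\qquad g_F+\|g_F\|_\infty1_\ell\in E_F\quad(F\ne\bQ)
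\]
form a decomposition of $\bal$. The values of $\brho$ at $\ell,2,\infty$ are $n\log\ell$, $-n\log2$ and $-n\log(\ell/2)$. We may therefore fix $n$ so large that the first function has norm $n\log\ell-\tau$. Proposition \ref{prop:reduction} then gives $\mt_\infty(\bal)\le n\log\ell+\kappa$.

Suppose that $(f_F)$ is an optimal algebraic decomposition of $\bal$. Only subfields of $K$ occur in it. Multiplying every term by $1_S$, and subtracting $1_S\brho$ from the term at $\bQ$, gives a $(K,S)$-decomposition of $\bbeta$. Hence, for a place $w\mid\ell$ of $K$,
\[
 \sum_F(d_F-1)\|f_F\|_\infty\ge\kappa\qquad\text{and}\qquad\sum_F\|f_F\|_\infty\ge\sum_Ff_F(w)=n\log\ell .
\]
The left sides add up to $\mt_\infty(\bal)$, so both inequalities are equalities. The second gives $\|f_F\|_\infty=f_F(w)\in\bQ\log\ell$ for every $F$. The first then gives $\kappa\in\bQ\log\ell$, a contradiction.
\end{proof}

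\section{The infimum in the $\mt_1$ norm}\label{sect:one}
\subsection{The dual polytope and proof of Theorem \ref{thm:criterion}}
From now on $p=1$. Let $k$ be a number field of degree $d$ with Galois closure $K$. Put $G=\Gal(K/\bQ)$, $A=\Gal(K/k)$ and $\Omega=G/A$. The letters $F$ and $L$ denote subfields of $K$. For $x\in\bR^\Omega$, $T\subseteq\Omega$ and $g\in G$, write $x(T)=\sum_{\omega\in T}x(\omega)$ and $(gx)(\omega)=x(g^{-1}\omega)$. The indicator vectors of $T$ and of a point $\omega$ are $\chi_T$ and $\chi_\omega$.

Fix a place $\tilde v$ of $K$ over each $v\in S$. For $z\in E_{k,S}$ define $z_v\in\bR^\Omega$ by $z_v(gA)=z(g^{-1}\tilde v)$. This identifies $E_{k,S}$ with the space of tuples $(z_v)_{v\in S}$ in which $z_v$ is invariant under the decomposition group of $\tilde v$. There is no condition on $z_v$ if $v$ splits completely in $K$. We use the pairing $\langle f,z\rangle=2d\int fz$ on $E_{K,S}$. For $f,z\in E_{k,S}$ it takes the form
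\begin{equation}\label{eqn:pairing}
 \langle f,z\rangle=2\sum_{v\in S}\sum_{\omega\in\Omega}f_v(\omega)z_v(\omega).
\end{equation}
It puts $E^0_{k,S}$ and $E_{k,S}/\bR1_S$ in duality.

Let $O_F\subseteq\Omega$ be the orbit of the trivial coset under $\Gal(K/F)$, and put $r_F=[kF:k]$. Then $\#O_F=[kF:F]$, and
\begin{equation}\label{eqn:orbit}
 d\,r_F=d_F\,\#O_F,\qquad (P_Fz)(g^{-1}\tilde v)=\frac{z_v(gO_F)}{\#O_F}.
\end{equation}
We have $r_F=1$ exactly when $F\subseteq k$. In that case the translates $gO_F$ partition $\Omega$ into $d_F$ sets, which we call the \emph{blocks} of $F$. The blocks of $k$ are the points of $\Omega$, and the only block of $\bQ$ is $\Omega$.

\begin{defn}
Let $x=(x_i)$ be a finite tuple of vectors in $\bR^\Omega$. Its \emph{$F$-sums} are the numbers $x_i(gO_F)$, for all $i$ and all $g\in G$. Let $\Delta_F(x)$ be the difference between the largest and the smallest of them. We call $x$ \emph{admissible} if $\Delta_F(x)\le r_F$ for all $F$. The set of admissible elements of $E_{k,S}/\bR1_S$ is denoted by $\cP$.
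\end{defn}

The set $\cP$ is defined by finitely many linear inequalities with rational coefficients. It is bounded, because $\Delta_k\le1$ on it. So it is a polytope with rational vertices.

Let $z\in E_{k,S}$ and $f\in E^0_{F,S}$, and let $c$ be the midpoint of the range of $P_Fz$ over $S$. Then $\int fz=\int f\,(P_Fz-c1_S)$, and \eqref{eqn:orbit} gives
\begin{equation}\label{eqn:slack}
 \langle f,z\rangle\le\frac{\Delta_F(z)}{r_F}\,d_F\|f\|_1 .
\end{equation}
Equality holds if and only if $f$ is positive only where $P_Fz$ is largest, and negative only where $P_Fz$ is smallest.

\begin{lemma}\label{lemma:dual}
For $f\in E^0_{k,S}$ we have $N_1^0(f)=\max_{z\in\cP}\langle f,z\rangle$.
\end{lemma}
\begin{proof}
Summing \eqref{eqn:slack} over a balanced $(K,S)$-decomposition shows that $\langle f,z\rangle\le N_1^0(f)$ for $z\in\cP$. By the Hahn--Banach theorem there is $z\in E_{K,S}$ with $\langle\cdot,z\rangle\le N^0_1$ on $E^0_{K,S}$, with equality at $f$. Since $N_1^0$ and $f$ are $A$-invariant, we may replace $z$ by $P_kz$. If $\Delta_F(z)>0$, some nonzero element of $E^0_{F,S}$ gives equality in \eqref{eqn:slack}. As $N_1^0\le d_F\|\cdot\|_1$ on $E^0_{F,S}$, it follows that $\Delta_F(z)\le r_F$. So $z\in\cP$.
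\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
In additive notation, condition (2) asks for an optimal $(K,S)$-decomposition such that
\begin{equation}\label{eqn:star}
 c_wf_F=-f_F\quad\text{whenever $w\mid\infty$ and $f_F(w)=0$.}
\end{equation}
By Lemma \ref{lemma:decomp}, (3) implies (1).

Assume (1), and let $(g_F)$ be an optimal algebraic decomposition. Only subfields of $K$ occur in it. Put $f_F=Rg_F=1_Sg_F+t_F1_\infty$, with $R$ as in \eqref{eqn:R}. Then $(f_F)$ is also optimal, so the inequalities $\|f_F\|_1\le\|1_Sg_F\|_1+|t_F|\le\|g_F\|_1$ are equalities. Thus $|f_F(w)|=|g_F(w)|+|t_F|$ for every $w\mid\infty$. If $f_F(w)=0$, then $g_F(w)=0$, and $c_wg_F=-g_F$ by Lemma \ref{lemma:proj}(3). Since $R$ commutes with $c_w$, this proves \eqref{eqn:star}.

Assume (2), and let $(f_F)$ be such a decomposition. Let $X$ be the real affine space of all $(g_F)\in\prod_FE^0_{F,S}$ which satisfy $\sum g_F=\bal$ and the following conditions at each pair $(F,w)$ with $f_F(w)=0$:
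\[
 g_F(w)=0\ \text{ if $w$ is finite},\qquad c_wg_F=-g_F\ \text{ if $w$ is archimedean}.
\]
By \eqref{eqn:dirichlet}, $\prod_FV_{F,S}$ is a rational structure on the ambient space. All the equations are rational for this structure, once the equation at a place over a prime $\ell$ is divided by $\log\ell$. Since $X$ contains $(f_F)$, it is nonempty, and so algebraic decompositions are dense in it. On $X$ each $g_F$ vanishes wherever $f_F$ does, so the cost is an affine function on a neighborhood of $(f_F)$ in $X$. It has a minimum at $(f_F)$, hence is constant on that neighborhood. This proves (3).

For the value of the norm, apply Lemma \ref{lemma:dual} with $k=K$. The maximum occurs at one of the finitely many rational vertices of $\cP$. By \eqref{eqn:pairing}, $\mt_1(\bal)$ is therefore a rational linear combination of the values $\bal(w)$. These values lie in the $\bQ$-vector space
\[
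 \Lambda=\{\tfrac1n\log\gamma: n\ge1,\ \gamma\text{ a positive $S$-unit of }K\},
\]
since $|\beta|^2=\beta\bar\beta\in K$ for $\beta\in K$. The sign of a given element of $\Lambda$ can be computed, by comparing a real algebraic number with $1$. So the maximum over the vertices can be computed.

Finally, prescribe the sign ($+$, $-$ or $0$) of each of the finitely many unknowns $f_F(w)$. The cost is then linear, and (2) becomes a finite system of linear equations and strict inequalities, with rational coefficients and with constant terms in $\Lambda$. Fourier--Motzkin elimination reduces its solvability to finitely many sign tests in $\Lambda$. Running through all choices of signs decides (2).
\end{proof}

\subsection{An obstruction at the archimedean places}
Consider the linear forms $\phi_{F,g}(x)=x(gO_F)/r_F$ on $\bR^\Omega$, which are permuted by $G$. Call $F$ \emph{essential} if $\phi_{F,1}$ is a vertex of the convex hull of all the forms $\pm\phi_{L,g}$. Equivalently, there is $u\in\bR^\Omega$ with
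\begin{equation}\label{eqn:expose}
 \phi_{F,1}(u)=1,\qquad|\phi_{L,g}(u)|<1\quad\text{whenever }\phi_{L,g}\ne\phi_{F,1}.
\end{equation}
The field $k$ is essential: take $u$ equal to $1$ at the trivial coset and to $-1/d$ elsewhere.

A tuple is admissible if and only if $|\phi_{F,g}(x'-x'')|\le1$ for all $F$, all $g$, and all $G$-translates $x',x''$ of its entries. Consequently \emph{it suffices to check $\Delta_F\le r_F$ for essential $F$}.

We say that $F$ is \emph{saturated} for $z\in\cP$ if every number $z_\infty(gO_F)$ is either the largest or the smallest $F$-sum of $z$.

\begin{lemma}\label{lemma:key}
Suppose that $\mt_1(\bal)$ is attained in $\cG$ for every $\bal\in V_{k,S}$. Let $z$ be a vertex of $\cP$ and let $F$ be essential. Suppose that
\[
 z_v(gO_F)-z_{v'}(g'O_F)=r_F
\]
for some $g,g'\in G$ and two distinct places $v,v'\in S$ which split completely in $K$. Then $F$ is saturated for $z$.
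\end{lemma}
\begin{proof}
By Lemma \ref{lemma:dual}, the set $C=\{f\in E^0_{k,S}:\langle f,z\rangle=N_1^0(f)\}$ is the normal cone of $\cP$ at the vertex $z$. It has nonempty interior, so $C\cap V_{k,S}$ is dense in $C$. For each $L$ define the polyhedral convex cone
\[
 C_L=\{f\in E^0_{L,S}:d_L\|f\|_1\le\langle f,z\rangle\}.
\]
By \eqref{eqn:slack}, the defining inequality is an equality on $C_L$. Put $C_L'=C_L$ if $L$ is saturated, and $C'_L=C_L\cap\ker P_\bQ$ otherwise.

Let $\bal\in C\cap V_{k,S}$. By Theorem \ref{thm:criterion} it has an optimal decomposition with $f_L\in V_{L,S}$. The cost is $\langle\bal,z\rangle$, so $f_L\in C_L$ for every $L$. If $L$ is not saturated, the condition for equality in \eqref{eqn:slack} makes $f_L$ vanish at an archimedean place. Then $P_\bQ f_L=0$ by Lemma \ref{lemma:proj}(3). Hence $\bal=P_k\bal$ lies in $\sum_LP_kC'_L$. This cone is finitely generated and therefore closed, so
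\begin{equation}\label{eqn:cones}
 C\subseteq\sum_LP_kC_L'.
\end{equation}

Define $f\in E^0_{k,S}$ by $f_v=\chi_{gO_F}/(2r_F)$ and $f_{v'}=-\chi_{g'O_F}/(2r_F)$, with all other entries zero. By \eqref{eqn:pairing}, $\langle f,\cdot\rangle\le1$ on $\cP$, with equality at $z$. So $f\in C$, and \eqref{eqn:cones} allows us to write $f=\sum_LP_kf_L$ with $f_L\in C_L'$. Pairing with $z$ and using \eqref{eqn:adjoint} gives $\sum d_L\|f_L\|_1=1$. Since $v\ne v'$, we have $P_\bQ f\ne0$. Therefore $f_{L_0}\ne0$ for some saturated field $L_0$.

Now take $u$ as in \eqref{eqn:expose}. Define $z^*\in E_{k,S}$ by $z^*_v=\frac12gu$ and $z^*_{v'}=-\frac12g'u$, with all other entries zero. Every $L$-sum of $z^*$ has absolute value at most $r_L/2$, and strictly less unless $O_L$ is a translate of $O_F$. By \eqref{eqn:slack},
\[
 1=\langle f,z^*\rangle=\sum_L\langle f_L,z^*\rangle\le\sum_L\frac{\Delta_L(z^*)}{r_L}\,d_L\|f_L\|_1\le\sum_Ld_L\|f_L\|_1=1.
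\]
Thus $\Delta_{L_0}(z^*)=r_{L_0}$, and $O_{L_0}$ is a translate of $O_F$. The $L_0$-sums and the $F$-sums of any vector are then the same numbers, so $F$ is saturated.
\end{proof}

The same obstruction can arise without any finite places.

\begin{example}\label{ex:unit}
Every real cyclic sextic field $k$ contains a unit at which $\mt_1$ is not attained in $\cG$. Indeed, take $S=\{\infty\}$ and identify $\Omega$ with $\bZ/2\times\bZ/3$. A $2\times3$ matrix is admissible when its entries, its row sums and its column sums each lie in an interval of length $1$. Consider the admissible matrix
\[
 z=\begin{pmatrix}1&0&1\\ \frac12&\frac12&0\end{pmatrix}.
\]
The constraints on entries which are tight at $z$ determine its four integer entries up to a common constant. The tight column and row constraints then give $t-t'=0$ and $t+t'=1$ for the other two entries. So $z$ is a vertex of $\cP$.

Its normal cone has interior in the $5$-dimensional space $E^0_{k,S}$. It therefore contains the class $\bal$ of a unit lying outside the $3$-dimensional span of the units of the proper subfields. If $\mt_1(\bal)$ were attained in $\cG$, Theorem \ref{thm:criterion} would give an optimal decomposition with $f_F\in V_{F,S}$. Equality in \eqref{eqn:slack} would make $f_k$ vanish at a real place, so that $f_k=0$. This contradicts the choice of $\bal$.
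\end{example}

\subsection{Proof of Theorem \ref{thm:main}}
In the next three results we assume that $k\ne\bQ$ and that
\begin{equation}\label{eqn:H}
 \mt_1(\bal)\text{ is attained in $\cG$ for every }\bal\in V_k.
\end{equation}
Recall that infinitely many primes split completely in $K$.

\begin{prop}\label{prop:real}
If \eqref{eqn:H} holds, then $k$ is totally real.
\end{prop}
\begin{proof}
Suppose not. Then the complex conjugation $c$ at the chosen place over $\infty$ moves some $\omega\in\Omega$. Let $S=\{\infty,\ell,\ell'\}$, where $\ell$ and $\ell'$ are distinct completely split primes, and put
\[
 z_\infty=\tfrac12(\chi_\omega+\chi_{c\omega}),\qquad z_\ell=\chi_\omega,\qquad z_{\ell'}=0.
\]
All $F$-sums of $z$ lie in $[0,1]$, so $z\in\cP$. The constraints for $k$ which are tight at $z$ determine the coordinates equal to $0$ or $1$, up to a common constant. The two remaining coordinates are equal by $c$-invariance, and the tight constraint $z_\infty(\Omega)-z_{\ell'}(\Omega)=1$ determines them. So $z$ is a vertex. Now $z_\ell(\omega)-z_{\ell'}(\omega)=1=r_k$, but $k$ is not saturated because $z_\infty(\omega)=\frac12$. This contradicts Lemma \ref{lemma:key}.
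\end{proof}

Under \eqref{eqn:H}, then, the place $\infty$ also splits completely in $K$. The polytope $\cP$ does not distinguish it from a completely split prime, and Lemma \ref{lemma:key} becomes a purely combinatorial statement.

\begin{lemma}\label{lemma:round}
Assume \eqref{eqn:H}. Let $x=(x_1,x_2,x_3)$ be an admissible triple whose coordinates include both $0$ and $1$. Then $x$ is a convex combination, with positive weights, of admissible triples $x^j$ of indicator vectors. These can be chosen so that, for every essential $F$ with $\Delta_F(x)=r_F$, any two $F$-sums of $x^j$ differ by $0$ or $r_F$.
\end{lemma}
\begin{proof}
Let $S$ consist of $\infty$ and five completely split primes. Then $E_{k,S}=(\bR^\Omega)^6$, and permutations of the six entries preserve $\cP$ and hence its set of vertices. Write $z=(x_1,x_2,x_3,x_1,x_2,x_3)$ as a convex combination $\sum\lambda_jz^j$, where $\lambda_j>0$ and the $z^j\in E_{k,S}$ represent vertices of $\cP$. Every constraint which is tight at $z$ is tight at each $z^j$.

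Let $F$ be essential with $\Delta_F(x)=r_F$. As each entry of $z$ is repeated, there are two $F$-sums in different entries of $z$ which differ by $r_F$. The same is then true of $z^j$. Apply Lemma \ref{lemma:key} to every permutation of the entries of $z^j$. We find that all the $F$-sums of $z^j$ are extreme, so they take just two values, at distance $r_F$.

This applies to $F=k$, so the coordinates of $z^j$ take two values $t_j$ and $t_j+1$. Consider a coordinate where $z$ is $0$ and one where $z$ is $1$. The constraint between them is tight, so $z^j$ equals $t_j$ at the first. Hence $\sum\lambda_jt_j=0$. Subtract $t_j$ from every coordinate of $z^j$, and let $x^j$ consist of the first three entries.
\end{proof}

If an entry of $x$ is already an indicator vector, then it is an extreme point of $[0,1]^\Omega$, so every $x^j$ has that same entry. We use this repeatedly below.

\begin{prop}\label{prop:necessity}
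If \eqref{eqn:H} holds, then $k$ is isolated.
\end{prop}
\begin{proof}
Call $F$ \emph{outer} if it is essential and not contained in $k$. Then $r_F\ge2$. A tuple is admissible as soon as $\Delta_F\le1$ for all $F\subseteq k$ and $\Delta_F\le r_F$ for all outer $F$.

\smallskip
\emph{Step 1. Let $\omega\in T\subseteq\Omega$. If $x=(\chi_{T\setminus\{\omega\}},\chi_T,x_3)$ is admissible, then $\Delta_F(x)<r_F$ for every outer $F$.}

Suppose that $\Delta_F(x)=r_F$, and apply Lemma \ref{lemma:round}. Each $x^j$ has the same first two entries as $x$. Choose $g$ with $\omega\in gO_F$. The sums of these two entries over $gO_F$ differ by $1$, which is neither $0$ nor $r_F$. This is a contradiction.

\smallskip
Call $T\subseteq\Omega$ \emph{sparse} if, for every $F$ with $\bQ\ne F\subseteq k$, it meets each block of $F$ in at most one point. Single points are sparse, and so are subsets of sparse sets.

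\smallskip
\emph{Step 2. If $T$ is sparse and $\omega\in T$, then the pair $(\chi_{T\setminus\{\omega\}},\chi_T)$ is admissible, and it has $\Delta_F\le r_F-1$ for every outer $F$.}

We use induction on $\#T$. The conditions for $F\subseteq k$ are immediate. Let $F$ be outer. Then $\Delta_F(\chi_{T\setminus\{\omega\}})\le r_F-1$, trivially if $\#T=1$ and by induction otherwise. Adjoining $\omega$ raises each $F$-sum by $0$ or $1$, so the pair has $\Delta_F\le r_F$. Thus it is admissible. By Step 1 with $x_3=\chi_T$, the inequality is strict, and both of its sides are integers.

\smallskip
\emph{Step 3. The only subfields of $k$ are $\bQ$ and $k$.}

Let $b\ge2$ be the least degree of a subfield of $k$ other than $\bQ$, and suppose that $b<d$. Let $T$ be a sparse set of the largest possible size $n$, so that $1\le n\le b$. For $\omega\in T$, the vectors $\frac nd\chi_\Omega$ and $\frac{n-1}d\chi_\Omega$ are the averages of the $G$-translates of $\chi_T$ and of $\chi_{T\setminus\{\omega\}}$. By Step 2, the conditions for outer fields hold strictly for any tuple made up of $\chi_T$ and these two vectors. They continue to hold after a small perturbation. Let $\ep>0$ be small.

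First suppose that $n<b$, and consider
\[
 x=\Big(\chi_T,\ \chi_T,\ \frac{n+\ep}{d}\chi_\Omega\Big).
\]
We have $\Delta_\bQ(x)=\ep$, and the $F$-sums lie in $[0,1]$ for $\bQ\ne F\subseteq k$. So $x$ is admissible. Lemma \ref{lemma:round} yields an admissible triple $(\chi_T,\chi_T,\chi_{T'})$ with $\#T'>n$. For $\bQ\ne F\subseteq k$ the set $T$ misses a block of $F$, since $n<d_F$. The condition $\Delta_F\le1$ then shows that $T'$ meets each block of $F$ at most once. So $T'$ is sparse, contrary to the choice of $T$.

Next suppose that $n=b$. Let $B$ be a block of a subfield $F_0\subset k$ of degree $b$. Choose $\omega_1\in B$ and $\omega_2\notin B$, and consider
\[
 x=\Big(\chi_T,\ \frac{b-1}{d}\chi_\Omega,\ \frac bd\chi_\Omega+\ep(\chi_{\omega_1}-\chi_{\omega_2})\Big).
\]
We have $\Delta_\bQ(x)=1$. If $F\subseteq k$ has degree greater than $b$, the $F$-sums lie in $[0,1]$. If $F\subseteq k$ has degree $b$, then $T$ meets every block of $F$ exactly once. The $F$-sums then lie in $[1-1/b,1+\ep]$, an interval of length less than $1$. So $x$ is admissible.

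By Lemma \ref{lemma:round}, $x$ is a convex combination of admissible triples $(\chi_T,\chi_{T_1},\chi_{T_2})$. In each of them $\#T_1\ge b-1$, because $\Delta_\bQ\le1$. The average of $\#T_1$ is $b-1$, so always $\#T_1=b-1$, and $T_1$ misses a block of $F_0$. The average of $\#(T_2\cap B)$ is $1+\ep$, so $\#(T_2\cap B)\ge2$ in one of the triples. That triple has $\Delta_{F_0}\ge2$, a contradiction.

\smallskip
\emph{Step 4. The field $k$ is isolated.}

Suppose that some number field of degree less than $d$ is not linearly disjoint from $k$. Its absolute Galois group is then intransitive on $\Omega$. Intersecting the field with $K$, we obtain $F\subseteq K$ with $d_F<d$ such that $\Gal(K/F)$ is intransitive on $\Omega$. One of the orbits has at most $d/2$ points. After replacing $F$ by a conjugate, we may assume that this orbit is $T=O_F$. By \eqref{eqn:orbit}, $r_F<\#T$.

Choose $\omega\in T$, and a set $T'$ disjoint from $T$ with $\#T'=\#T$. For $0\le t\le1$ put
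\[
 x(t)=\big(\chi_{T\setminus\{\omega\}},\ \chi_T,\ (1-t)\chi_T+t\chi_{T'}\big).
\]
Then $\Delta_\bQ(x(t))=\Delta_k(x(t))=1$ for all $t$. By Step 3, the admissibility of $x(t)$ therefore depends only on the outer fields. The set of $t$ for which $x(t)$ is admissible is closed, and by Step 1 it is also open in $[0,1]$. It contains $0$ by Step 2, since Step 3 shows that every subset of $\Omega$ is sparse. Hence $x(1)$ is admissible. But $\chi_T(O_F)-\chi_{T'}(O_F)=\#T>r_F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every decomposition of $\bal$ costs at least $\|\bal\|_p$. So if $\bal\in V_\bQ$, the decomposition with the single term $f_\bQ=\bal$ is optimal and algebraic.

Let $k\ne\bQ$. For $p=1$, the stated condition is sufficient by Proposition \ref{prop:isolated}, and necessary by Propositions \ref{prop:real} and \ref{prop:necessity}. For $p>1$ we must find $\bal\in V_k$ with no optimal algebraic decomposition. If $p\ne2,\infty$, one is given by Theorem \ref{thm:three}(2), and if $p=\infty$ by Proposition \ref{prop:infty}. If $p=2$, apply Proposition \ref{prop:two} to $\bbeta=f-P_\bQ f$, for any $f\in V_k\setminus V_\bQ$.
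\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:metric}]
Comparing the two infima gives $2\mhat(\alpha^n)\ge n\,\mt_1(\bal)$. Choose a Galois field $K$ and a set $S$ such that $\alpha$ is an $S$-unit of $K$, and let $(f_F)$ be an optimal $(K,S)$-decomposition of $\bal$. The classes of the $S$-units of $F$ form a full lattice in $E^0_{F,S}$. So there are $\beta_F\in F^\times$ with $\|nf_F-\bbeta_F\|_1$ bounded independently of $n$. The quotient $\alpha^n/\prod\beta_F$ lies in $K^\times$ and has bounded height. It follows that $2\mhat(\alpha^n)\le n\,\mt_1(\bal)+O(1)$.

Suppose that $\bal$ has an optimal algebraic decomposition $(f_F)$. Choose $n$ so that every $nf_F$ is represented by some $\beta_F\in F^\times$. Then $\alpha^n/\prod\beta_F$ is a root of unity, and $2\mhat(\alpha^n)\le n\,\mt_1(\bal)$. Conversely, suppose that $2\mhat(\alpha^n)=n\,\mt_1(\bal)$. By \cite[Theorem 1.1]{S}, some factorization $\alpha^n=\alpha_1\cdots\alpha_s$ attains $\mhat(\alpha^n)$. These factors, with exponents $1/n$, attain the infimum in \eqref{eqn:def}. The last assertion now follows from Theorem \ref{thm:main}, since every element of $V_k$ is a rational multiple of the class of an element of $k^\times$.
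\end{proof}

\end{document}
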